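\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.25cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{\mathbf X}
\newcommand{\g}{\mathbf g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cst}{\mathfrak c}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On Bernstein Partitions of Unity and the Effective Putinar's Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
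\maketitle

\begin{abstract}
Putinar's Positivstellensatz certifies with sums of squares that a polynomial is positive on a compact basic semi-algebraic set. Baldi, Mourrain and Parusi\'nski bounded the degree of the certificate in terms of a positivity margin $\eps$ and of the constant $\cst$ and exponent $L$ of a \L ojasiewicz inequality. We give a short proof of their theorem, which needs no approximation theory and quotes no other Positivstellensatz. The multiplier of each constraint is the square of a partial sum of the Bernstein basis, and it is controlled by a sum of squares form of Chebyshev's inequality. The resulting bound is explicit and independent of the number of variables, and its exponent of $\eps^{-1}$ is $2L+1$ instead of $7L+3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Real algebraic geometry proves inequalities between polynomials by exhibiting identities that make them obvious. The degree of these identities governs the size of the semidefinite programs that search for them in polynomial optimization \cite{Las01}. This article explains, by elementary means, why the degree is polynomially bounded for Putinar's certificates.

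Let $\Sigma^2\subset\R[\X]=\R[X_1,\dots,X_n]$ be the cone of sums of squares. A tuple of polynomials $\g=(g_1,\dots,g_r)$ defines a set and a \emph{quadratic module}
\[
\mathcal S(\g)=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_r(x)\ge0\},\qquad
\cQ(\g)=\Sigma^2+g_1\Sigma^2+\dots+g_r\Sigma^2 .
\]
The module is \emph{Archimedean} if it contains $R^2-\|\X\|_2^2$ for some $R>0$.

\begin{theorem}[Putinar's Positivstellensatz \cite{Put93}]\label{thm:putinar}
An Archimedean module $\cQ(\g)$ contains every polynomial $f$ that is positive on $\mathcal S(\g)$.
\end{theorem}

An \emph{effective} version bounds the degree $m$ of the representation in terms of the normalized minimum $\eps$ of $f$. Nie and Schweighofer \cite{NS07} gave an exponential bound, and Baldi and Mourrain \cite{BM23} the first polynomial one. Baldi, Mourrain and Parusi\'nski \cite[th.~3.1]{BMP25} removed the dimension from the exponent. With the parameters of Section~\ref{sec:param}, their bound is
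\begin{equation}\label{eq:BMP}
m=O\big(n^2\,r\,d(\g)^6\,\cst^7\,\eps^{-(7L+3)}\big).
\end{equation}
These three proofs first construct sums of squares $h_i$ such that $f-\sum_ih_ig_i$ is positive on a box or a simplex. They then apply a second effective theorem to this polynomial of high degree. In \cite{BMP25} the first step takes a plateau function, an error estimate for the Bernstein operator and a multivariate Markov inequality. The second takes the effective P\'olya theorem of Powers and Reznick \cite{PR01}.

Heijmans-Kuryatnikova, Vera and Zuluaga \cite{HVZ26} recently found a shorter reduction, which adds one variable per constraint and gives as exponent twice the \L ojasiewicz exponent of $\g$. It rests on the effective Putinar theorem for the hypercube of Baldi and Slot \cite{BS24}, which in turn uses \cite{LS23}. For fixed $\g$ and $\deg f$, the optimal order is now known to be $\eps^{-1/2}\log^2(1/\eps)$. It was obtained by Zhao and Gan \cite{ZG26}, and announced with Lean certificates in \cite{TB+26}. The proof in \cite{ZG26} combines the effective Krivine--Stengle theorem, quantifier elimination and rational approximation. The constants in these two optimal results depend on $\g$ in an unspecified way, so the results do not contain \eqref{eq:BMP}.

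\subsection{Contributions and outline}

We prove in Theorem~\ref{thm:main} that one can take
\[
m=O\Big(\frac{(\deg f)^2+r\,d(\g)^2\kappa^2}{\eps}\Big),\qquad \kappa=\max\{1,\cst\,(2/\eps)^L\}.
\]
The proof is contained in Sections~\ref{sec:bernstein}, \ref{sec:cheb} and \ref{sec:proof}, and relies on no outside result.

The idea is to expand $f$ and the $g_i$ in a single Bernstein basis of high degree. A coefficient of $f$ can be negative only where the coefficient of some $g_i$ lies below a negative threshold. Let $s_i$ be the sum of the basis elements where this happens for $g_i$. On $\mathcal S(\g)$ the polynomial $s_i$ is a tail probability, so it is small by Chebyshev's inequality. The main point is that this smallness has a certificate in the quadratic module, given by the one-line identity \eqref{eq:key}. No function has to be approximated, and the only polynomials whose coefficients are estimated are $f$, $g_i$ and $g_i^2$.

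Several ingredients are borrowed. The setting comes from \cite{BMP25}, where the multipliers are also squares of Bernstein polynomials, and so does the passage from the simplex to the ball (see also \cite[lem.~3.8]{BM23}). Lemma~\ref{lem:sample} is the estimate underlying \cite{PR01}. We prove it by the classical comparison of sampling with and without replacement \cite{DF80}; see \cite{dKLS15} for its use in optimization. Combining a variance bound with Chebyshev's inequality goes back to Bernstein \cite{Ber12}, and deducing $s\le\rho$ from $s^2\le\rho s$ is a familiar step in sum of squares proofs. What we have not found in the literature is Proposition~\ref{prop:cheb} and the proof built on it.

The rest of this section fixes notation. Section~\ref{sec:bernstein} contains two lemmas on Bernstein expansions, and Section~\ref{sec:main} proves the theorem. In Section~\ref{sec:conseq} we deduce \eqref{eq:BMP}. That bound omits $\deg f$ and cannot hold literally, so we spell out the conventions under which it is proved in \cite{BMP25}. Appendix~\ref{app} is a complement, showing that the restriction on $\deg f$ can be traded for the unavoidable additive term $O(\deg f)$.

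\subsection{Notation and conventions}

We write $\Sigma^{2,l}$ for the sums of squares of polynomials of degree at most $l/2$. With $b=1-\|\X\|_2^2$, we set
\[
\cC^l=\Sigma^{2,l}+b\,\Sigma^{2,l-2},\qquad
\cQ^l=\cC^l+\sum_{i=1}^r g_i\,\Sigma^{2,l-\deg g_i}.
\]
The cones $\cQ^l$ are those of \cite{BMP25}. If $\cQ(\g)$ is Archimedean, a dilation of the variables gives $b\in\cQ(\g)$, and then $\cQ^l\subset\cQ(\g)$. Since $b^2$ is a square,
\begin{equation}\label{eq:product}
\cC^k\cdot\cC^l\subset\cC^{k+l}.
\end{equation}

Let $D=\{y_0\ge0,\dots,y_n\ge0\}$ be the simplex with barycentric coordinates
\[
y_0=\frac{\sqrt n-X_1-\dots-X_n}{n+\sqrt n},\qquad y_j=\frac{1+X_j}{n+\sqrt n}\quad(1\le j\le n),\qquad y_0+\dots+y_n=1 .
\]
The Bernstein basis of degree $k$ consists of the polynomials $\binom k\alpha y_0^{\alpha_0}\cdots y_n^{\alpha_n}$ with $|\alpha|=k$. The norm $\|p\|_B$ is the largest absolute value of a coefficient of $p$ in the basis of degree $\deg p$. Constants implied by $O(\cdot)$ are absolute.

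\subsection{Parameters}\label{sec:param}

\begin{enumerate}[label=(\roman*)]
\item The $g_i$ are non-constant and scaled so that $\|g_i\|_B=1$, and $d(\g)=\max_i\deg g_i$. The set $S=\mathcal S(\g)\cap D$ is non-empty. It equals $\mathcal S(\g)$ when $b\in\cQ(\g)$.
\item The polynomial $f$ has degree $d$ and satisfies $f\ge f^*>0$ on $S$. We put $\eps=f^*/\|f\|_B\in(0,1]$.
\item With $F=\max\{0,\,(f^*-f)/\|f\|_B\}$ and $G=\max\{0,-g_1,\dots,-g_r\}$, the numbers $\cst,L>0$ are any pair such that
\begin{equation}\label{eq:loja}
F(x)^L\le\cst\,G(x)\qquad\text{for all }x\in D .
\end{equation}
Such pairs exist by the \L ojasiewicz inequality \cite[cor.~2.6.7]{BCR98}.
\end{enumerate}

\section{Bernstein expansions for sum of squares representations}\label{sec:bernstein}

It is convenient to index Bernstein expansions by words. Let $J=\{0,\dots,n\}$, and put $y_w=y_{w_1}\cdots y_{w_N}$ for $w\in J^N$. Each Bernstein polynomial is the sum of the $y_w$ over the rearrangements of a word.

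Every $y_j$ is a positive multiple of $1-\langle u,\X\rangle=\frac12\|\X-u\|_2^2+\frac12b$ for some unit vector $u$. Hence $y_j\in\cC^2$, and by \eqref{eq:product} we get a partition of unity
\begin{equation}\label{eq:partition}
\sum_{w\in J^N}y_w=1,\qquad y_w\in\cC^{2N}.
\end{equation}
We attach to $w\in J^N$ the point $z_w\in D$ such that $y_j(z_w)$ is the frequency of the letter $j$ in $w$.

\begin{definition}
A polynomial $p$ is \emph{$k$-bounded} if $p=\sum_{v\in J^k}P(v)\,y_v$ for some $P\colon J^k\to[-1,1]$.
\end{definition}

If $\|p\|_B\le1$, then $p$ is $k$-bounded for every $k\ge\deg p$: multiply its Bernstein expansion by $(\sum_jy_j)^{k-\deg p}$. If $p$ is $k$-bounded, then $|p|\le1$ on $D$ and $p^2$ is $2k$-bounded.

\begin{lemma}\label{lem:sample}
Let $p$ be $k$-bounded and $N\ge k$. Then $p=\sum_{w\in J^N}p_w\,y_w$ with real coefficients satisfying
\[
|p_w|\le1,\qquad|p_w-p(z_w)|\le k^2/N .
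\]
\end{lemma}

\begin{proof}
A map $\iota\colon\{1,\dots,k\}\to\{1,\dots,N\}$ extracts from $w$ a word $w\circ\iota\in J^k$. If $\iota$ is injective, summing over the other letters of $w$ gives $\sum_wP(w\circ\iota)\,y_w=p$. So we may take for $p_w$ the mean of $P(w\circ\iota)$ over the injective maps. The mean over \emph{all} maps is $\sum_vP(v)\,y_v(z_w)=p(z_w)$. The proportion of non-injective maps is at most $\binom k2/N$, and $|P|\le1$. The two means therefore differ by at most $2\binom k2/N\le k^2/N$.
\end{proof}

The same lemma certifies that the coefficients have small variance.

\begin{lemma}\label{lem:var}
Let $g$ be $k$-bounded and $N\ge2k$. Then
\[
\frac{6k^2}N-\sum_{w\in J^N}y_w\,(g-g_w)^2\in\cC^{2N}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sample} to $g$ and to $g^2$. Since $\sum_wy_w=1$ and $\sum_wg_wy_w=g$,
\[
\sum_wy_w(g-g_w)^2=\sum_wg_w^2\,y_w-g^2=\sum_w\big(g_w^2-(g^2)_w\big)\,y_w .
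\]
The numbers $g_w^2$ and $(g^2)_w$ lie within $2k^2/N$ and $4k^2/N$ of $g(z_w)^2$, respectively. Thus the polynomial in the statement is a non-negative combination of the $y_w$.
\end{proof}

\section{The Effective Positivstellensatz}\label{sec:main}

\begin{theorem}[Effective Positivstellensatz]\label{thm:main}
With the parameters of Section~\ref{sec:param}, let $\kappa=\max\{1,\cst\,(2/\eps)^L\}$. Then $f\in\cQ^m$ for
\[
m=6\left\lceil\frac{4\,d^2+192\,r\,d(\g)^2\kappa^2}{\eps}\right\rceil .
\]
\end{theorem}

\subsection{A certificate for Chebyshev's inequality}\label{sec:cheb}

A random variable with mean $g\ge0$ and variance at most $\rho\tau^2$ is $\le-\tau$ with probability at most $\rho$. The next proposition proves this inside the quadratic module.

\begin{prop}\label{prop:cheb}
Let $g\in\{g_1,\dots,g_r\}$, $l\ge2\deg g$ and $\rho,\tau>0$. Suppose that finitely many $e_w\in\cC^l$ and $a_w\in\R$ satisfy
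\begin{equation}\label{eq:varhyp}
\rho\tau^2-\sum_we_w\,(g-a_w)^2\in\cC^{2l}.
\end{equation}
Then $s=\sum_{w\colon a_w\le-\tau}e_w$ satisfies $\rho-s\in\cQ^{3l}$.
\end{prop}

\begin{proof}
If $a_w\le-\tau$, then
\[
(g-a_w)^2-\tau^2-2\tau g=(g-a_w-\tau)^2+2\tau(-a_w-\tau)\in\Sigma^{2,l}.
\]
Multiply these polynomials by the corresponding $e_w$ and add them to \eqref{eq:varhyp}. Add also $e_w(g-a_w)^2$ for the remaining $w$, and divide by $\tau^2$. This gives
\[
R:=\rho-s-\tfrac2\tau\,s\,g\in\cC^{2l}.
\]
The product $sg$ need not lie in the quadratic module, but $s^2g$ does. So we multiply $R$ by $s$:
\begin{equation}\label{eq:key}
\rho\,(\rho-s)=(\rho-s)^2+s\,R+\tfrac2\tau\,s^2g .
\end{equation}
Since $s\in\cC^l$, we have $sR\in\cC^{3l}$ by \eqref{eq:product}, and the other two terms lie in $\cQ^{3l}$.
\end{proof}

\subsection{Degrees in the Effective Positivstellensatz}\label{sec:proof}

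The \L ojasiewicz inequality only serves to provide $\mu,\delta\in(0,1]$ such that
\begin{equation}\label{eq:margin}
x\in D,\quad G(x)\le\delta\quad\Longrightarrow\quad f(x)\ge\mu\,\|f\|_B .
\end{equation}

\begin{prop}\label{prop:margin}
If \eqref{eq:margin} holds, then $f\in\cQ^{6N}$ for every integer $N\ge\big(2d^2+96\,r\,d(\g)^2\delta^{-2}\big)/\mu$.
\end{prop}

\begin{proof}
We may assume that $\|f\|_B=1$. By Lemma~\ref{lem:sample}, write $f=\sum_wf_wy_w$ and $g_i=\sum_wg_{i,w}y_w$ with $w\in J^N$. Set
\[
W_i=\{w\in J^N\mid g_{i,w}\le-\delta/2\},\qquad s_i=\sum_{w\in W_i}y_w,\qquad\rho=\frac\mu{4r}.
\]
The choice of $N$ gives $6\,d(\g)^2/N\le\rho\,(\delta/2)^2$. By Lemma~\ref{lem:var}, Proposition~\ref{prop:cheb} applies with $e_w=y_w$, $a_w=g_{i,w}$, $l=2N$ and $\tau=\delta/2$. Hence $\rho-s_i\in\cQ^{6N}$ for all $i$.

We claim that $p=f-\mu/2+2\sum_is_i$ is a non-negative combination of the $y_w$. There are two cases.

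1) The word $w$ lies in some $W_i$. Then the coefficient of $y_w$ is at least $-1-\mu/2+2\ge0$.

2) The word $w$ lies in no $W_i$. Then $g_i(z_w)>-\delta/2-d(\g)^2/N\ge-\delta$ for all $i$, so $f(z_w)\ge\mu$ by \eqref{eq:margin}. The coefficient of $y_w$ is $f_w-\mu/2\ge\mu/2-d^2/N\ge0$.

Therefore $p\in\cC^{2N}$ by \eqref{eq:partition}, and $f=p+2\sum_i(\rho-s_i)\in\cQ^{6N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x\in D$ and $G(x)\le1/\kappa$, then \eqref{eq:loja} gives $F(x)\le\eps/2$, that is $f(x)\ge\frac\eps2\|f\|_B$. Apply Proposition~\ref{prop:margin} with $\mu=\eps/2$ and $\delta=1/\kappa$.
\end{proof}

\subsection{Consequences, remarks and perspectives}\label{sec:conseq}

We now recover \eqref{eq:BMP}. Put
\[
K=\cst\,\eps^{-L},\qquad M=n^2\,r\,d(\g)^6\,\cst^7\eps^{-(7L+3)}=n^2\,r\,d(\g)^6K^7\eps^{-3}.
\]
The proof of \cite[th.~3.1]{BMP25} uses three conventions that do not appear in its statement.
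\begin{enumerate}[label=(\alph*)]
\item $K\ge1$. This is assumed there to estimate the norm of the perturbed polynomial.
\item $d=O\big(n\,d(\g)^3K^3\eps^{-1}\big)$. This is used to bound the degree of that polynomial.
\item The implied constant may depend on $L$. The proof passes from $F>\eps/4$ to $G>\cst^{-1}\eps^L$, whereas \eqref{eq:loja} gives $G>\cst^{-1}(\eps/4)^L$. Correcting this replaces $K$ by $4^LK$, and $M$ by $4^{7L}M$.
\end{enumerate}
Restrictions such as (a) and (b) are necessary. Take $n=r=1$ and $g_1=X$, so that $D=[-1,1]$ and $S=[0,1]$. For $f=1+tX$ with $t>0$, we have $L=1$ and $\cst=t/(1+t)$, so $M\to0$ as $t\to0$. For $f=2+X+X^d$ with $d$ odd, we have $L=1$ and $\cst=\eps=1/2$, so $M=8$ for every $d$. In both cases $f\in\cQ^m$ forces $m\ge\deg f$.

Since $\kappa\le\max\{1,4^LK\}$, Theorem~\ref{thm:main} contains the bound corrected as in (c). It also gives the bound as printed.

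\begin{corollary}\label{cor:BMP}
Assume \textup{(a)} and \textup{(b)}. Then $f\in\cQ^m$ for
\[
m=O\big(n^2\,r\,d(\g)^6\,\cst^7\,\eps^{-(7L+3)}\big)
\]
if $\cst\ge1$ and $\eps\le3/4$. For all other values of $\cst$ and $\eps$, the same bound holds with an extra factor $L+1$, in place of the factor $4^{7L}$ of \textup{(c)}.
\end{corollary}

\begin{proof}
By (a) and (b), $d^2/\eps=O(M)$. If $\cst\ge1$ and $\eps\le3/4$, then $4^L\le\eps^{-5L}\le K^5$. Hence $\kappa^2=4^LK^2\le K^7$, and Theorem~\ref{thm:main} gives $m=O(M)$.

In general, $G(x)\le1/(3K)$ implies $F(x)^L\le\eps^L/3\le\big(\eps L/(L+1)\big)^L$. So \eqref{eq:margin} holds with $\delta=1/(3K)$ and $\mu=\eps/(L+1)$, and Proposition~\ref{prop:margin} gives $m=O((L+1)M)$.
\end{proof}

\begin{remark}
Under the Constraint Qualification Condition one can take $L=1$ \cite[sec.~2]{BMP25}. Theorem~\ref{thm:main} then gives the order $\eps^{-3}$, where \eqref{eq:BMP} gives $\eps^{-10}$.
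\end{remark}

\begin{remark}
Since $D$ is compact, \eqref{eq:margin} holds for some $\mu,\delta$ as soon as $f>0$ on $S$. Thus Proposition~\ref{prop:margin} also proves Theorem~\ref{thm:putinar}, with no use of the \L ojasiewicz inequality. In the resulting element of $\cQ^m$, the multiplier of $g_i$ is a single square, a constant times $s_i^2$.
\end{remark}

Our exponent of $\eps^{-1}$ is larger than those of \cite{HVZ26,ZG26,TB+26}. It would be interesting to know how close one can come to the optimal order, with explicit constants, by applying Proposition~\ref{prop:cheb} to better partitions of unity. The appendix takes one step in this direction.

\appendix

\section{Polynomials of large degree}\label{app}

Nothing above depends on this appendix. Here we remove restriction (b) by running the same proof with another partition of unity. The partition comes from the polynomial kernel method on the sphere \cite{FF21}; see also \cite{Slo22} for the simplex.

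\begin{lemma}\label{lem:kernel}
For every $N\ge1$ there are finitely many $e_w\in\cC^{2N}$ and $z_w\in D$ such that $\sum_we_w=1$ and, for every $k$-bounded polynomial $p$,
\[
\frac{12\,k\,n^2}{N^2}-\sum_we_w\,\big(p-p(z_w)\big)^2\in\cC^{2N+4k}.
\]
\end{lemma}

\begin{proof}
\emph{Descent from the sphere.} Let $\Sph\subset\R^{n+1}$ be the unit sphere, and let $z\colon\Sph\to D$ be the surjection given by $y_j(z(\psi))=\psi_j^2$. For $H\in\R[\psi_0,\dots,\psi_n]$, define $\overline H\in\R[\X]$ by averaging $H$ over all sign changes of the $\psi_j$ and then replacing $\psi_j^2$ by $y_j$. The map $H\mapsto\overline H$ is linear, depends only on $H|_\Sph$, and satisfies $\overline{(p\circ z)H}=p\,\overline H$. Write a polynomial $h$ of degree at most $l$ as $\sum_{\beta\in\{0,1\}^{n+1}}\psi^\beta h_\beta(\psi_0^2,\dots,\psi_n^2)$. Then
\begin{equation}\label{eq:descent}
\overline{h^2}=\sum_\beta y^\beta\,h_\beta(y_0,\dots,y_n)^2\in\cC^{2l}.
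\end{equation}

\emph{The kernel.} For $\psi\in\Sph$ and $\phi$ uniform on $\Sph$, the law $\nu$ of $\langle\psi,\phi\rangle$ has density proportional to $(1-t^2)^{n/2-1}$. Its orthogonal polynomial $U$ of degree $N$ has zeros $1>\xi_1>\dots>\xi_N$ and satisfies $(1-t^2)U''-ntU'+\lambda U=0$, where $\lambda=N(N+n-1)$ \cite[th.~3.3.1 and 4.2.1]{Sze75}. Evaluating this equation and its derivative at $t=1$, we get
\[
\frac1{1-\xi_1}\ge\frac{\sum_j(1-\xi_j)^{-2}}{\sum_j(1-\xi_j)^{-1}}
=\frac{U'(1)}{U(1)}-\frac{U''(1)}{U'(1)}=\frac\lambda n-\frac{\lambda-n}{n+2}\ge\frac{2N^2}{3n^2}.
\]
Let $q$ be a multiple of $U/(t-\xi_1)$ with $\int q^2\,d\nu=1$. Orthogonality gives $\int q^2\,(t-\xi_1)\,d\nu=0$.

By Carath\'eodory's theorem, finitely many points $\phi_w\in\Sph$ with weights $\omega_w>0$ reproduce the mean over $\Sph$ of all polynomials of degree at most $2N$. With $t_w=\langle\psi,\phi_w\rangle$, we thus have on $\Sph$
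\begin{equation}\label{eq:moments}
\sum_w\omega_w\,q(t_w)^2=1,\qquad\sum_w\omega_w\,q(t_w)^2(1-t_w)=1-\xi_1\le\frac{3n^2}{2N^2}.
\end{equation}
We take $e_w=\omega_w\,\overline{q(t_w)^2}$ and $z_w=z(\phi_w)$. Then $e_w\in\cC^{2N}$ and $\sum_we_w=1$.

\emph{The variance.} Fix $w$ and write $\phi=\phi_w$, $t=t_w$. For $v\in J^k$, put $\psi_v=\psi_{v_1}\cdots\psi_{v_k}$, and define $\phi_v$ likewise. On $\Sph$ we have
\[
\Delta:=p(z(\psi))-p(z_w)=\sum_vP(v)(\psi_v+\phi_v)(\psi_v-\phi_v),\qquad\sum_v(\psi_v\pm\phi_v)^2=2\pm2t^k .
\]
By Lagrange's identity and $|P|\le1$, the function $4(1-t^{2k})-\Delta^2$ agrees on $\Sph$ with a sum of squares of polynomials of degree at most $2k$. The univariate polynomial $2k(1-t)-(1-t^{2k})$ is non-negative on $\R$, hence a sum of squares. So $8k(1-t)-\Delta^2$ also agrees on $\Sph$ with a sum of squares of polynomials of degree at most $2k$. Multiply it by $\omega_wq(t_w)^2$, sum over $w$, and apply \eqref{eq:moments} and \eqref{eq:descent}.
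\end{proof}

\begin{theorem}\label{thm:large}
If \eqref{eq:margin} holds, then $f\in\cQ^{6N}$ for every integer
\[
N\ge2d+2d(\g)+\frac{7n\sqrt d}\mu+\frac{7n}\delta\sqrt{\frac{r\,d(\g)}\mu}.
\]
In particular, under \textup{(a)} alone, Corollary~\ref{cor:BMP} holds with $m=O(d+M)$ if $\cst\ge1$ and $\eps\le3/4$, and with $m=O(d+(L+1)^2M)$ otherwise.
\end{theorem}

\begin{proof}
Assume $\|f\|_B=1$ and take $e_w,z_w$ from Lemma~\ref{lem:kernel}. Let $\rho=\mu/(4r)$, and let $s_i$ be the sum of the $e_w$ with $g_i(z_w)\le-\delta$. Since $12\,d(\g)\,n^2/N^2\le\rho\delta^2$, Proposition~\ref{prop:cheb} with $l=2N$ and $\tau=\delta$ gives $\rho-s_i\in\cQ^{6N}$.

Put $h_w=f-f(z_w)$. Since $12\,d\,n^2/N^2\le\mu^2/4$, Lemma~\ref{lem:kernel} gives
\[
\mu\Big(f+\frac\mu2-\sum_wf(z_w)\,e_w\Big)=\sum_we_w\Big(h_w+\frac\mu2\Big)^2+\Big(\frac{\mu^2}4-\sum_we_wh_w^2\Big)\in\cC^{4N}.
\]
By \eqref{eq:margin} and $|f|\le1$ on $D$, the polynomial $\sum_wf(z_w)e_w-\mu+2\sum_is_i$ is a non-negative combination of the $e_w$. Hence $p=f-\mu/2+2\sum_is_i\in\cC^{4N}$, and $f=p+2\sum_i(\rho-s_i)\in\cQ^{6N}$.

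For the last assertion, use $n\sqrt d/\mu\le d+n^2/\mu^2$ with $(\mu,\delta)=(\eps/2,1/\kappa)$ in the first case and $(\mu,\delta)=(\eps/(L+1),1/(3K))$ in the second, as in the proof of Corollary~\ref{cor:BMP}.
\end{proof}

\end{document}
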